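\documentclass[11pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}

\title{The Dehn surgery number is unbounded in Heegaard genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $r\geq 0$ and $m\geq 2$ we construct infinitely many hyperbolic 3-manifolds of Heegaard genus two, with weight one fundamental group and the integral homology of $L(r,1)$, whose Dehn surgery number is exactly $m$. The proof combines a recent instanton inequality of Daemi, Liu and Miller Eismeier with an elementary calculus of framed links.
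\end{abstract}

\section{Introduction}

The \textit{Dehn surgery number} $S_D(M)$ of a closed, connected, oriented 3-manifold $M$ is the least $m$ such that $M$ is obtained by surgery, with rational coefficients, on an $m$-component link in $S^3$. It is at least the weight of $\pi_1(M)$, that is, the least number of normal generators. We are interested in how large $S_D(M)$ can be when this bound says nothing. A manifold of weight one has the integral homology of $L(r,1)$ for some $r\geq 0$, where $L(0,1)=S^1\times S^2$.

Irreducible manifolds with cyclic first homology and $S_D\geq 2$ have been found using the Casson invariant \cite{BL}, gauge theory \cite{Auck}, Heegaard Floer homology and the Rohlin invariant \cite{HKL,HKMP}, and $SU(2)$ character varieties \cite{SZ}. Hyperbolic examples of weight one appear in \cite{HW,Mar}. In 2024, B.~Liu and Piccirillo \cite{LP} applied the 10/8-theorem to the link $L_n$ obtained by tying the torus knot $T(n,n+1)$ into both components of the Hopf link. They proved that the weight one manifold $S^3_{p,q}(L_n)$ is not surgery on a knot when $p,q,n$ are odd and $n$ is large. This gives examples for every even $r$. Azarpendar \cite{Az} extended their method.

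All of these arguments stop at the lower bound two. In 2026, Daemi, X.~Liu and Miller Eismeier \cite{DLME} passed this barrier with Fr{\o}yshov's invariant $q_3$. They showed that the connected sum of $m$ Poincar\'e spheres has $S_D=m$, and they gave hyperbolic homology spheres with $S_D=m$. Their theorem does not bound the weight or the Heegaard genus of the examples; the connected sums have genus $2m$. As far as we know, no manifold of weight one, and no manifold of Heegaard genus two, was known to have $S_D>2$.

We show that every value occurs under both restrictions at once.

\begin{theorem}\label{thm:main}
For any integers $r\geq 0$ and $m\geq 2$, there are infinitely many closed hyperbolic 3-manifolds $M$ such that
\begin{enumerate}
\item $H_1(M;\Z)\cong\Z/r\Z$,
\item $M$ has Heegaard genus two and $\pi_1(M)$ has weight one, and
\item $S_D(M)=m$.
\end{enumerate}
Moreover, every manifold smoothly homology cobordant to $M$ has Dehn surgery number at least $m$.
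\end{theorem}

Thus the Dehn surgery number is not bounded above by any function of the weight, the rank of the fundamental group, or the Heegaard genus. Genus two is optimal, since a manifold of smaller genus is surgery on the unknot. (If only integral coefficients are allowed, some lens spaces require three components \cite{GK}. Our examples are integral surgeries on $m$-component links.)

The same method treats the construction of Liu and Piccirillo with an arbitrary link in place of the Hopf link. For a link $L\subset S^3$, let $L_n$ denote the result of tying the positive torus knot $T(n,n+1)$ locally into each component.

\begin{theorem}\label{thm:links}
Let $L$ be an $m$-component link with surgery coefficients $p_1,\dots,p_m\in\Q$, and let $b$ be the number of negative eigenvalues of its linking matrix. For all sufficiently large $n$,
$$m-b\leq S_D\big(S^3_{p_1,\dots,p_m}(L_n)\big)\leq m.$$
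\end{theorem}

\begin{corollary}\label{coro:chain}
Let $L$ be a linear chain of $m\geq 2$ unknots with integer coefficients $p_1,\dots,p_m$ and positive semidefinite linking matrix. For $n\geq 2\max_i p_i+4$, the manifold $S^3_{p_1,\dots,p_m}(L_n)$ is an irreducible graph manifold with weight one fundamental group and Dehn surgery number $m$.
\end{corollary}

The coefficients $(r+1,2,\dots,2,1)$ satisfy the hypothesis and give first homology $\Z/r\Z$, as one sees by blowing down the chain from the right. For $m=2$ the corollary concerns the manifolds $S^3_{p,q}(L_n)$ of \cite{LP}, and it removes all three parity assumptions when $p,q\geq 1$. It does not recover the cases of \cite{LP} in which $p$ or $q$ is negative.

We prove nothing new in gauge theory, and our lower bounds rest on \cite[Theorem 2]{DLME}. The idea of transporting such bounds along definite cobordisms also appears there \cite[Corollary 3]{DLME}. What is new is that semidefinite cobordisms lead from an arbitrarily long sum of Poincar\'e spheres to manifolds of Heegaard genus two, and to the manifolds of Corollary \ref{coro:chain}.

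\section{Preliminaries}

All manifolds are smooth and oriented. A \textit{filling} of $M$ will mean a compact connected 4-manifold $X$ with $\partial X=M$ and $H_1(X;\Z)=0$. A filling has $\chi(X)=1+b_2(X)$, and its intersection form has nullity $b_1(M)$. Hence
\begin{equation}\label{eq:inertia}
2b^-(X)=b_2(X)-\sigma(X)-b_1(M).
\end{equation}
Framed links have integer framings, and we refer to \cite[Chapter 5]{GomS} for Kirby calculus. For a framed link $L$ we write $S^3(L)$ for the surgered manifold and $X(L)$ for the trace, and we set $b^-(L)=b^-(X(L))$. Let $T$ be the right-handed trefoil, so that $\Sigma=S^3_1(T)$ is the Poincar\'e sphere $P$ up to orientation.

\begin{theorem}[{\cite[Theorem 2]{DLME}}]\label{thm:q3}
The integer-valued invariant $q_3$ of integer homology spheres satisfies $q_3(-Y)=-q_3(Y)$ and $q_3(Y\# P)=q_3(Y)+1$. If $W$ is a cobordism from $Y$ to $Y'$ and $H_1(W;\Z)$ has no 2-torsion, then
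$$-b^+(W)\leq q_3(Y')-q_3(Y)\leq b^-(W).$$
\end{theorem}

In particular $q_3(S^3)=0$ and $q_3(\#^k\Sigma)=\pm k$. The sign is negative because $\#^k\Sigma$ bounds a positive definite trace. We will use only the following consequence:
\begin{equation}\label{eq:input}
\text{every filling $X$ of $\#^k\Sigma$ has $b^+(X)\geq k$.}
\end{equation}

\begin{definition}
For a 3-manifold $M$ and a framed link $L$, set
$$\beta(M)=\min\{b_2(X)-b^-(X) : X\text{ is a filling of }M\},\qquad c(L)=\beta(S^3(L))+b^-(L).$$
\end{definition}

If $b_1(M)=0$, then $\beta(M)$ is the least $b^+$ of a filling. This is a variant of the signed surgery number of \cite{DLME}, and the next proof follows that of \cite[Corollary 1]{DLME}.

\begin{lemma}\label{lem:bound}
The number $\beta(M)$ is a homology cobordism invariant, and $\beta(M)\leq S_D(M)$.
\end{lemma}

\begin{proof}
Gluing a homology cobordism to a filling changes neither its homology nor its intersection form. Now suppose $M$ is Dehn surgery on a $k$-component link. Expand each non-integral coefficient as a continued fraction $a_0-1/(a_1-1/(\cdots-1/a_l))$ with $a_0\in\Z$ and $a_j\leq -2$ for $j\geq 1$. Give the component framing $a_0$ and attach to it a chain of unknots with framings $a_1,\dots,a_l$. The trace of the resulting link is a filling of $M$. The new unknots span a negative definite subspace of codimension $k$ in its second homology, so $\beta(M)\leq k$.
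\end{proof}

A \textit{left twist} on a framed link consists of adding a $+1$-framed unknot $U$ anywhere in the complement and blowing it down. This puts a left-handed full twist into the strands passing through $U$, and lowers the framing of each component $K$ by $lk(K,U)^2$.

\begin{lemma}\label{lem:moves}
Let $L$ be a framed link.
\begin{enumerate}
\item If $L'$ is a sublink of $L$, then $c(L')\leq c(L)$.
\item A left twist does not decrease $c$.
\item Suppose $L$ is a split union $L_0\sqcup K_1\sqcup K_2$, where $K_i$ is a knot with framing $a_i$. Let $L'=L_0\sqcup(K_1\# K_2)$, where $K_1\# K_2$ has framing $a_1+a_2$. Then $c(L')\geq c(L)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $k$ components of $L\setminus L'$ define a 2-handle cobordism $W$ from $M'=S^3(L')$ to $M=S^3(L)$. Let $X$ be a filling of $M$ realizing $\beta(M)$. Then $X'=X\cup_M -W$ is obtained from $X$ by attaching $k$ two-handles. It is therefore a filling of $M'$, with $b_2(X')=b_2(X)+k$ and $\sigma(X')=\sigma(X)-\sigma(W)$. Applying \eqref{eq:inertia} first to $X$ and $X'$, and then to $X(L)$ and $X(L')$, gives
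\begin{align*}
2\big(b_2(X')-b^-(X')\big)-2\beta(M)&=k-\sigma(W)+b_1(M')-b_1(M)\\
&=2b^-(L)-2b^-(L').
\end{align*}
So $\beta(M')+b^-(L')\leq\beta(M)+b^-(L)$.

(2) Adding $U$ does not decrease $c$, by (1). Blowing it down changes neither the 3-manifold nor $b^-$.

(3) Add a $0$-framed unknot $U$ encircling one strand of $K_1$ and one strand of $K_2$. Slide $K_1$ over $K_2$ so that $U$ becomes a meridian of $K_2$ alone, and cancel $K_2\cup U$. This shows that $S^3(L\cup U)=S^3(L')$. The linking matrix of $L\cup U$ is congruent to the direct sum of that of $L'$ and the indefinite matrix $\left(\begin{smallmatrix}a_2&1\\1&0\end{smallmatrix}\right)$. Hence $c(L')+1=c(L\cup U)\geq c(L)$.
\end{proof}

We recall the standard way to change crossings by blowing up; compare \cite{CG}. Any crossing, viewed along a suitable axis, is a right-handed half twist of two strands. A left twist around these two strands changes the crossing. The strands are parallel if the crossing is positive and antiparallel if it is negative. So each of the following is a left twist:
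\begin{itemize}
\item changing a negative self-crossing to a positive one, and keeping the framing;
\item changing a positive self-crossing to a negative one, and lowering the framing by $4$;
\item changing any crossing between two different components, and lowering both framings by $1$;
\item lowering one framing by $1$ (take $U$ to be a meridian).
\end{itemize}

\subsection{Some split links of torus knots}

All of our examples will be obtained from the links in the next lemma.

\begin{lemma}\label{lem:seed}
Let $a\geq 1$ and $n\geq 2a$. Let $J$ be the split union of $j$ copies of $T$ with framing $1$ and $k$ copies of $T(n,n+1)$ with framing $a$. Then $c(J)\geq j+k$.
\end{lemma}

\begin{proof}
By \eqref{eq:input}, the split union of $j+ka$ copies of $T$ with framing $1$ has $c\geq j+ka$. Apply Lemma \ref{lem:moves}(3) a total of $k(a-1)$ times. This proves the statement with $\#^aT$ in place of $T(n,n+1)$. By Lemma \ref{lem:moves}(2), it remains to see that $T(n,n+1)$ is obtained from $\#^aT$ by changing negative crossings to positive ones. We describe the reverse process.

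The knot $T(n,n+1)$ is the closure of the $n$-braid $\Delta^2\sigma_1\sigma_2\cdots\sigma_{n-1}$, where the full twist $\Delta^2$ is central. The braid $\sigma_1\sigma_2\cdots\sigma_{n-1}$ is conjugate to $\delta=(\sigma_1\sigma_3\cdots)(\sigma_2\sigma_4\cdots)$, by cyclic permutations and commutation of distant generators. So $T(n,n+1)$ is also the closure of $\Delta^2\delta$. Write the full twist in the usual generators of the pure braid group:
$$\Delta^2=\prod_{t=2}^{n}\prod_{s=1}^{t-1}x_{st},\qquad x_{st}=(\sigma_{t-1}\cdots\sigma_{s+1})\,\sigma_s^2\,(\sigma_{t-1}\cdots\sigma_{s+1})^{-1}.$$
Any factor $x_{st}$ can be deleted by changing one positive crossing. Delete all of them except $x_{12},x_{34},\dots,x_{2a-1,2a}$. What remains is $\sigma_1^2\sigma_3^2\cdots\sigma_{2a-1}^2\delta$, which is the word $\delta$ with $a$ of its letters cubed. Each generator occurs in a single block, so the closure is $\#^aT$.
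\end{proof}

\subsection{Some facts about genus two splittings}

Call a genus two handlebody $H\subset S^3$ \textit{unknotted} if its exterior is a handlebody. An \textit{eyeglass graph} consists of two disjoint loops joined by a bar. By Waldhausen's theorem \cite{Wald}, an unknotted $H$ has a spine which is isotopic in $S^3$ to a planar eyeglass graph. We call such a spine \textit{standard}. Its two loops, once oriented, form a basis of $H_1(H)$.

\begin{lemma}\label{lem:spine}
If $H$ is unknotted, then every primitive class in $H_1(H)$ is represented by a loop of some standard spine.
\end{lemma}

\begin{proof}
View $H$ as a thickened pair of pants lying in $S^2\subset S^3$, with boundary classes $x$, $y$ and $-x-y$. Then $x$ and $y$ are the loops of a standard spine. Rotations of $S^2$ preserving the pair of pants realize every permutation of the three boundary classes. Turning the second loop through the angle $\pi$ about the bar realizes $(x,y)\mapsto(x,-y)$. These automorphisms generate $GL_2(\Z)$, and each is induced by an orientation-preserving diffeomorphism of $(S^3,H)$. Such diffeomorphisms take standard spines to standard spines.
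\end{proof}

A left twist along $U$ is given by a diffeomorphism of the exterior of $U$. It can therefore be applied to handlebodies in that exterior, together with any links they contain.

\begin{lemma}\label{lem:clasp}
Let $H$ and $H'$ be unknotted handlebodies lying in disjoint balls. Choose standard spines, with loops $\ell_1,\ell_2$ and $\ell_1',\ell_2'$. There are unknots $U_1,U_2$ outside $H\cup H'$ such that:
\begin{enumerate}
\item they bound disjoint disks, and the disk of $U_i$ meets the spines in just two points, one on $\ell_i$ and one on $\ell_i'$;
\item after left twists along $U_1$ and $U_2$, the exterior of $H\cup H'$ is a product $\partial H\times[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the spines in the plane, one above the other, with horizontal bars and with $\ell_1,\ell_1'$ on the left. For $i=1,2$, push $\ell_i$ over $\ell_i'$ by a Reidemeister II move, and change one of the two new crossings by a left twist along a circle $U_i$. Now $\ell_1\cup\ell_1'$ and $\ell_2\cup\ell_2'$ are Hopf links, joined by two parallel bars. A Hopf link is the pair of cores of the genus one splitting of $S^3$. Cutting along the vertical sphere that meets each bar once, we recognize the two graphs as the spines of the two sides of the connected sum of two such splittings. This gives (2).
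\end{proof}

We refer to this operation as \textit{clasping} $H$ with $H'$. Our last lemma shows that $\beta$ also detects hyperbolicity in genus two. The first half of its proof is close to the analysis of distance two splittings by Hempel \cite{Hem} and Thompson \cite{Tho}.

\begin{lemma}\label{lem:hyp}
Suppose that $M$ has a genus two Heegaard splitting and is not hyperbolic.
\begin{enumerate}
\item If $b_1(M)=0$, then $\beta(M)\leq 1$.
\item If $H_1(M)\cong\Z$ and $M'$ is an integer homology sphere obtained by integral surgery on a knot in $M$, then $\beta(M')\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=V\cup_F V'$. By geometrization, $M$ is reducible, toroidal or Seifert fibered. Every splitting of such a manifold has distance at most two, by Haken \cite{Hak} in the first case and Hempel \cite[Section 3]{Hem} in the others. This means that there are essential disks $D\subset V$ and $D'\subset V'$ and an essential curve $\gamma\subset F$ which misses $\partial D\cup\partial D'$.

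We may assume that $\gamma$ is non-separating. Indeed, if $\gamma$ separates, then one of its sides is a once-punctured torus containing at most one of $\partial D$ and $\partial D'$. That side contains a non-separating curve missing both.

We may also assume that $D$ is separating. If it is not, cut $V$ along $D$ to get a solid torus with two copies of $D$ in its boundary. Banding the two copies together along an arc gives a separating essential disk in $V$ which is disjoint from $D$. If $\gamma$ does not separate the two copies, we choose the arc to miss $\gamma$. If it does separate them, then $\gamma$ is parallel to $\partial D$, so the new disk can be isotoped off $\gamma$.

Thus $V$ is a boundary sum of two solid tori, and $\gamma$ is an essential curve on the boundary of one of them. The manifold $V[\gamma]$ obtained by attaching a 2-handle along $\gamma$ is then the connected sum of a solid torus and a closed manifold of Heegaard genus at most one. The same holds for $V'[\gamma]$. Surgery on $\gamma$ with the framing given by $F$ produces $N=V[\gamma]\cup V'[\gamma]$, which is a connected sum of three manifolds of genus at most one. Dually, $M$ is integral surgery on a knot in $N$.

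Let $X_0$ be the boundary sum of a negative definite linear plumbing for each lens space summand of $N$ and a copy of $S^2\times D^2$ for each $S^1\times S^2$ summand. (If $N=S^3$, take $X_0=B^4$.) This is a negative semidefinite filling of $N$. Attaching one 2-handle gives a filling $X$ of $M$ with $b^+(X)\leq 1$, which proves (1).

For (2), suppose first that $b_1(N)=0$. Then $X_0$ is negative definite and the form of $X$ is degenerate, so $X$ is negative semidefinite. One more 2-handle gives a filling of $M'$ with $b^+\leq 1$.

Suppose instead that $b_1(N)>0$. Replace one summand $S^2\times D^2$ of $X_0$ by $S^1\times B^3$ and call the result $X_0'$. Attach both 2-handles to $X_0'$ to get $X'$, with $\partial X'=M'$. The map $H_1(N)\to H_1(X_0')$ is onto, and surjectivity from the boundary persists when 2-handles are attached. So $H_1(X')=0$, and counting Euler characteristics gives $b_2(X')=b_2(X_0')+1$. Thus $H_2(X_0')$ is a negative semidefinite subspace of codimension one in $H_2(X')$, and $b^+(X')\leq 1$.
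\end{proof}

\section{Proofs of main results}

We start with Theorem \ref{thm:links}, where there is no Heegaard splitting to keep track of.

\vspace{3mm}
\noindent
\textbf{Proof of Theorem \ref{thm:links}:}
Only the lower bound needs proof. Choose a sequence of crossing changes taking the $m$-component unlink to $L$, and realize each by a left twist. Let $d_i$ be the total amount by which these twists lower the $i$th framing. Fix an integer $a\geq 1$ with $a\geq\lceil p_i\rceil+d_i$ for all $i$, and let $n\geq 2a$.

Tie $T(n,n+1)$ into each component of the unlink, away from the twisting disks, and give each component framing $a$. This link has $c\geq m$ by Lemma \ref{lem:seed}. The chosen twists turn it into $L_n$ with framings $a-d_i$. Further left twists lower the framings to $\lceil p_i\rceil$. For each non-integral $p_i$, write
$$p_i=\lceil p_i\rceil-1/(a_1-1/(\cdots-1/a_l)),\qquad a_j\geq 2,$$
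and attach to the $i$th component a chain of unknots with framings $a_1,\dots,a_l$. The resulting framed link $\widehat L$ describes $M=S^3_{p_1,\dots,p_m}(L_n)$, and $c(\widehat L)\geq m$ by Lemma \ref{lem:moves}.

The added chains span a positive definite block of the linking matrix of $\widehat L$. Splitting off this block over $\Q$ leaves the linking matrix of $L$ with diagonal entries $p_1,\dots,p_m$. So $b^-(\widehat L)=b$, and Lemma \ref{lem:bound} gives $S_D(M)\geq\beta(M)\geq m-b$.
\qed

\vspace{3mm}
\noindent
\textbf{Proof of Corollary \ref{coro:chain}:}
The chain is obtained from the unlink by one crossing change at each clasp, so $d_i\leq 2$ in the preceding proof. We may therefore take $a=\max_i p_i+2$, and we get $S_D=m$.

Write $L_n=K_1\cup\dots\cup K_m$. This link is a connected sum of Hopf links and torus knots. Its exterior is thus a union along tori of $m$ torus knot exteriors and $m$ products of a planar surface with a circle, where the circle factor of the $i$th product is the meridian $\mu_i$ of $K_i$. An integral slope meets $\mu_i$ once. So surgery turns the $i$th product into $T^2\times[0,1]$ if $i\in\{1,m\}$, and into the product of a pair of pants with a circle otherwise. All pieces are irreducible Seifert spaces with incompressible boundary, so their union is an irreducible graph manifold.

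Finally, killing $\mu_1,\dots,\mu_i$ in the group of $L_n$ gives the group of $K_{i+1}\cup\dots\cup K_m$. There the longitude of $K_i$ is conjugate to $\mu_{i+1}^{\pm1}$, so the $i$th surgery relation kills $\mu_{i+1}$. By induction, $\mu_1$ normally generates the group of the surgered manifold.
\qed

\vspace{3mm}
\noindent
\textbf{Proof of Theorem \ref{thm:main}:}
The plan is as follows. We start from a split union of $m-1$ trefoils and one torus knot, each lying in an unknotted handlebody which remains a handlebody after surgery. We then clasp the handlebodies together one at a time. Clasping keeps the Heegaard genus at two, and since it consists of left twists it does not decrease $c$. This determines the surgery number. Hyperbolicity will follow from Lemma \ref{lem:hyp}, and varying the torus knot will give infinitely many examples.

\medskip
\noindent\textit{Stacking trefoils.}
For each $k\geq 1$ we construct an unknotted handlebody $H_k$ and a $k$-component link $A_k$ in its interior, with all framings equal to $1$, such that:
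\begin{enumerate}
\item[(a)] $A_k$ is obtained by left twists from the split union of $k$ copies of $T$ with framing $1$;
\item[(b)] the components of $A_k$ are separating curves on distinct interior level surfaces of a collar $\partial H_k\times[0,1]\subset H_k$.
\end{enumerate}
By (b), each component bounds a surface in $H_k$ which misses the other components. So it has linking number zero with those components and with every curve outside $H_k$. Also, its level surface induces the Seifert framing.

Let $S$ be the genus one fiber surface of $T$. The product neighborhood $S\times[-1,1]$ is an unknotted genus two handlebody, and $T=\partial S\times\{0\}$ separates its boundary. Let $H_1$ be a slight enlargement of this handlebody, and let $A_1=T$.

Given $(H_k,A_k)$, place a copy $(H',T)$ of $(H_1,A_1)$ in a disjoint ball, and clasp $H_k$ with $H'$. Let $A_{k+1}$ be the image of $A_k\sqcup T$. All components have linking number zero with $U_1$ and $U_2$, so the framings are still $1$, and (a) holds. By Lemma \ref{lem:clasp}, the collar of $H_k$, the exterior of $H_k\cup H'$, and the collar of $H'$ now fit together into a single product of a surface with an interval. Let $H_{k+1}$ be the union of $H_k$ with this product. It is a handlebody, and so is its exterior, which is $H'$ with a collar removed. The product is a collar of $\partial H_{k+1}$ as required in (b).

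\medskip
\noindent\textit{The manifolds.}
Fix $m\geq 2$ and $r\geq 0$, and let $n\geq 2r+4$. Place $K=T(n,n+1)$, with framing $r+1$, in a ball disjoint from $H_{m-1}$. Torus knots have tunnel number one, so a regular neighborhood $H'$ of the union of $K$ and an unknotting tunnel is an unknotted genus two handlebody. The class $[K]\in H_1(H')$ is primitive. By Lemma \ref{lem:spine} we can choose a standard spine of $H'$ with $[\ell_1']=[K]$. Clasp $H_{m-1}$ with $H'$ using this spine. With suitable orientations,
\begin{equation}\label{eq:lk}
lk(K,U_1)=1,\qquad lk(K,U_2)=0.
\end{equation}
Let $B_n^r$ be the framed link obtained from $A_{m-1}\sqcup K$ by this clasping, and set $M_n^r=S^3(B_n^r)$. We make all choices independently of $r$, so that $r$ affects only the last framing. By \eqref{eq:lk} that framing is $r$. Hence the linking matrix of $B_n^r$ is $\operatorname{diag}(1,\dots,1,r)$, and $H_1(M_n^r)\cong\Z/r\Z$.

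\medskip
\noindent\textit{Surgery number.}
By (a), the link $B_n^r$ is obtained by left twists from the link of Lemma \ref{lem:seed} with $j=m-1$, $k=1$ and $a=r+1$. So $c(B_n^r)\geq m$. Since $b^-(B_n^r)=0$ and $B_n^r$ has $m$ components, Lemma \ref{lem:bound} gives
\begin{equation}\label{eq:exact}
m\leq\beta(M_n^r)\leq S_D(M_n^r)\leq m.
\end{equation}
The same lemma gives the statement about homology cobordism.

\medskip
\noindent\textit{Heegaard genus and weight.}
By (b), surgery on a component of $A_{m-1}$ amounts to cutting along a level surface and regluing by a Dehn twist. So surgery on $A_{m-1}$ turns $H_{m-1}$ into a genus two handlebody. The handlebody $H'$ is a solid torus with core $K$ together with a 1-handle, so surgery on $K$ turns it into a genus two handlebody as well. The region between the two is a product, so $M_n^r$ has a genus two splitting. It has no splitting of smaller genus, because $S_D(M_n^r)\geq 2$.

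In particular $\pi_1(M_n^r)$ has two generators $x,y$. Its abelianization is cyclic, and every element of $GL_2(\Z)$ lifts to an automorphism of the free group of rank two. We may therefore arrange that $x$ generates the abelianization. The quotient by the normal closure of $x$ is then cyclic and perfect, hence trivial. So the weight is one.

\medskip
\noindent\textit{Hyperbolicity.}
If $r\geq 1$, then $\beta(M_n^r)=m\geq 2$, so $M_n^r$ is hyperbolic by Lemma \ref{lem:hyp}(1). For $r=0$, note that the homology sphere $M_n^1$ is obtained from $M_n^0$ by integral surgery on the knot dual to $K$. The proof of \eqref{eq:exact} used only $n\geq 2(r+1)$, so $\beta(M_n^1)=m\geq 2$ for all $n\geq 4$. Thus $M_n^0$ is hyperbolic by Lemma \ref{lem:hyp}(2).

\medskip
\noindent\textit{Infinitely many examples.}
We use Heegaard Floer correction terms. Fix $m$, and suppose first that $r\geq 1$. If we add the last two unknots $U_1,U_2$ without blowing them down, we see $M_n^r$ as surgery on $(A_{m-1}\sqcup K)\cup U_1\cup U_2$. By \eqref{eq:lk} the linking matrix is
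$$I_{m-1}\oplus\begin{pmatrix}r+1&1\\1&1\end{pmatrix}\oplus(1),$$
which is positive definite and independent of $n$. So the 2-handles along $U_1$ and $U_2$ form a positive definite cobordism $W_n$ from $S^3(A_{m-1})\#S^3_{r+1}(K)$ to $M_n^r$. A fixed characteristic covector of this matrix determines a spin$^c$ structure $\s$ on each $W_n$, and $c_1(\s)^2$ does not depend on $n$. Additivity of correction terms and the inequality for definite cobordisms \cite[Theorem 4.3 and Section 9]{OS} give
$$d(M_n^r,\s)\leq d(S^3(A_{m-1}))+d(S^3_{r+1}(K),\s)+\frac{c_1(\s)^2-2}{4}.$$

Only the middle term on the right depends on $n$. By \cite[Proposition 1.6]{NW}, it equals a correction term of $(r+1)$-surgery on the unknot minus $2V_i(K)$, for some $0\leq i\leq r+1$. These knot invariants satisfy $V_i(K)\geq V_0(K)-i$ \cite{Ras}, and by \cite{BN}
$$2V_0(K)=-d(S^3_1(K))=\lfloor n/2\rfloor\big(\lfloor n/2\rfloor+1\big).$$
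So the least correction term of $M_n^r$ tends to $-\infty$ as $n\to\infty$.

For $r=0$, the manifolds $M_n^0$ and $M_n^1$ are the $0$- and $1$-surgeries on a knot in a homology sphere. Therefore $d_{1/2}(M_n^0)\leq d(M_n^1)+\frac12$ by \cite[Corollary 9.14]{OS}, and this also tends to $-\infty$. In either case the manifolds $M_n^r$ represent infinitely many homeomorphism types.
\qed

\begin{thebibliography}{99}

\bibitem{Auck}
D.~Auckly.
\newblock Surgery numbers of 3-manifolds: a hyperbolic example.
\newblock In {\em Geometric topology (Athens, GA, 1993)}, pages 21--34. Amer. Math. Soc., 1997.

\bibitem{Az}
S.~Azarpendar.
\newblock Chainmail links, Dehn surgery number and 10/8.
\newblock arXiv:2505.19884, 2025.

\bibitem{BN}
M.~Borodzik and A.~N\'emethi.
\newblock Heegaard Floer homologies of $(+1)$ surgeries on torus knots.
\newblock arXiv:1105.5508, 2011.

\bibitem{BL}
S.~Boyer and D.~Lines.
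\newblock Surgery formulae for Casson's invariant and extensions to homology lens spaces.
\newblock {\em J. Reine Angew. Math.}, 405:181--220, 1990.

\bibitem{CG}
T.~D. Cochran and R.~E. Gompf.
\newblock Applications of Donaldson's theorems to classical knot concordance, homology 3-spheres and property P.
\newblock {\em Topology}, 27(4):495--512, 1988.

\bibitem{DLME}
A.~Daemi, X.~Liu, and M.~Miller Eismeier.
\newblock Instantons, indefinite 4-manifolds, and Dehn surgery.
\newblock arXiv:2608.27904, 2026.

\bibitem{GK}
M.~Golla and M.~Kegel.
\newblock Lens spaces that cannot be obtained by two integral surgeries.
\newblock arXiv:2610.16431, 2026.

\bibitem{GomS}
R.~E. Gompf and A.~I. Stipsicz.
\newblock {\em 4-manifolds and Kirby calculus}.
\newblock Amer. Math. Soc., 1999.

\bibitem{Hak}
W.~Haken.
\newblock Some results on surfaces in 3-manifolds.
\newblock In {\em Studies in Modern Topology}, pages 39--98. Math. Assoc. Amer., 1968.

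\bibitem{HKMP}
M.~Hedden, M.~H. Kim, T.~E. Mark, and K.~Park.
\newblock Irreducible 3-manifolds that cannot be obtained by 0-surgery on a knot.
\newblock {\em Trans. Amer. Math. Soc.}, 372(11):7619--7638, 2019.

\bibitem{Hem}
J.~Hempel.
\newblock 3-manifolds as viewed from the curve complex.
\newblock {\em Topology}, 40(3):631--657, 2001.

\bibitem{HW}
N.~R. Hoffman and G.~S. Walsh.
\newblock The big Dehn surgery graph and the link of $S^3$.
\newblock arXiv:1311.3980, 2013.

\bibitem{HKL}
J.~Hom, \c{C}.~Karakurt, and T.~Lidman.
\newblock Surgery obstructions and Heegaard Floer homology.
\newblock {\em Geom. Topol.}, 20(4):2219--2251, 2016.

\bibitem{LP}
B.~Liu and L.~Piccirillo.
\newblock Bounding the Dehn surgery number by 10/8.
\newblock arXiv:2405.16904, 2024.

\bibitem{Mar}
M.~Marengon.
\newblock On $d$-invariants and generalised Kanenobu knots.
\newblock arXiv:1412.3433, 2014.

\bibitem{NW}
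Y.~Ni and Z.~Wu.
\newblock Cosmetic surgeries on knots in $S^3$.
\newblock {\em J. Reine Angew. Math.}, 706:1--17, 2015.

\bibitem{OS}
P.~Ozsv\'ath and Z.~Szab\'o.
\newblock Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary.
\newblock {\em Adv. Math.}, 173(2):179--261, 2003.

\bibitem{Ras}
J.~Rasmussen.
\newblock {\em Floer homology and knot complements}.
\newblock PhD thesis, Harvard University, 2003.

\bibitem{SZ}
S.~Sivek and R.~Zentner.
\newblock Surgery obstructions and character varieties.
\newblock {\em Trans. Amer. Math. Soc.}, 375(5):3351--3380, 2022.

\bibitem{Tho}
A.~Thompson.
\newblock The disjoint curve property and genus 2 manifolds.
\newblock {\em Topology Appl.}, 97(3):273--279, 1999.

\bibitem{Wald}
F.~Waldhausen.
\newblock Heegaard-Zerlegungen der 3-Sph\"are.
\newblock {\em Topology}, 7:195--203, 1968.

\end{thebibliography}

\end{document}
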